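# Linear versus centered colorings: a stronger separation and a nearly matching upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k)$ be the largest centered chromatic number (treedepth) of a graph with linear chromatic number at most $k$. We prove
$$\left(\tfrac47-o(1)\right)\frac{k^2}{\log k}\ \le\ f(k)\ \le\ O(k^2\log k).$$
The lower bound improves the constant $1/2$ of Hodor and Micek. The upper bound determines the growth exponent: $f(k)=k^{2+o(1)}$.

## 1. Introduction

Graphs are finite, and logarithms have base 2. A *center* of a vertex-colored graph is a vertex whose color appears exactly once in it. A coloring is *linear* if every path has a center, and *centered* if every connected subgraph has a center. The least numbers of colors in such colorings of $G$ are $\chi_{\rm lin}(G)$ and $\chi_{\rm cen}(G)$. The latter equals the treedepth, and we write it as $\operatorname{td}(G)$. Put
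$$f(k)=\max\{\operatorname{td}(G):\chi_{\rm lin}(G)\le k\}.$$

**Previous results.** Kun, O'Brien, Pilipczuk and Sullivan [8] proved $f(k)=\widetilde O(k^{190})$ and conjectured $f(k)\le 2k$. Hodor and Micek [7] disproved the conjecture with the best previously known lower bound,
$$f(k)\ge \left(\tfrac12-o(1)\right)k^2/\log k .$$
Czerwiński, Nadara and Pilipczuk [3] reduced the exponent in the upper bound to 19. Bose, Dujmović, Houdrouge, Javarsineh and Morin [1] reduced it to 10. Both bounds use the grid theorem of Chuzhoy and Tan [2]. Substituting Hajiaghayi's recent sixth-power grid theorem [5] gives $\widetilde O(k^7)$. Quadratic upper bounds were known for special classes, including chordal graphs and proper minor-closed classes (Hilaire, Krnc, Milanič and Raymond [6]).

**New results.** We improve both bounds.

**Theorem 1.** *There are graphs $G_k$, $k\ge1$, with $\chi_{\rm lin}(G_k)\le k$ and $\operatorname{td}(G_k)\ge(\frac47-o(1))\,k^2/\log k$.*

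**Theorem 2.** *For $k\ge1$, every graph $G$ with $\chi_{\rm lin}(G)\le k$ satisfies*
$$\operatorname{tw}(G)<118\,k\lceil\log 2k\rceil\qquad\text{and}\qquad \operatorname{td}(G)\le 437\,k(k+1)\lceil\log 2k\rceil .$$

Theorem 1 improves the separation in [7] by a constant factor. Theorem 2 shows that no construction can improve it by more than a factor $O(\log^2k)$. We do not close this remaining gap.

**Tools.** Besides Menger's theorem and elementary matroid theory, we use two known results. One is the haven characterization of treewidth [11], stated in Section 3. The other is
$$\operatorname{td}(G)\le 3.7\,(\operatorname{tw}(G)+1)(\chi_{\rm lin}(G)+1),\tag{1}$$
which follows from [3] and [8]; see [6, Section 3]. By (1), the first bound in Theorem 2 implies the second. No grid theorem is used.

We also use standard properties of treedepth. It is monotone under subgraphs, and it equals the maximum over the components. For connected $G$ we have $\operatorname{td}(G)=1+\min_v\operatorname{td}(G-v)$.

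**Sources of ideas.** The labeled connecting paths and the final recursion in Section 2 are adapted from [7]. The new ingredient there is a parity gadget that buys eight units of treedepth with seven colors. For Theorem 2 we follow the plan used for grids in [8] and [1]: discard rare colors, then find a path through two vertices of every remaining color. We carry it out in arbitrary graphs, using a version of the tangle matroid of Robertson and Seymour [10] and Pósa rotations [9]. Rotations of systems of paths also appear in [4].

## 2. Proof of Theorem 1

Let $a(n)$ be the least positive even integer $a$ with $\binom a{a/2}\ge n$. Then $a(n)=(1+o(1))\log n$. We use distinct $(a/2)$-subsets of $\{1,\dots,a\}$ as *labels*. Labels are nonempty, and none contains another.

### 2.1 The gadget

A *gadget* consists of four disjoint graphs, called *pieces*. Each piece has three *terminals*.

- The piece $Q_0$ is a 4-cycle $x_1x_2x_3x_4$ with a pendant vertex $x_5$ adjacent to $x_1$. Its terminals are $x_2,x_4,x_5$. The vertex $x_i$ has color $i$.
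- Each of $Q_1,Q_2,Q_3$ is a triangle with one pendant vertex at each corner. The pendant vertices are the terminals. Their colors are $(1,2,6)$ in $Q_1$, $(6,3,7)$ in $Q_2$, and $(7,4,5)$ in $Q_3$. The triangles are uncolored for now.

Each of the colors $1,\dots,7$ is used exactly twice. By inspection, deleting any one vertex from a piece leaves two of its terminals in the same component.

**Lemma 3.** *Choose a nonempty set of pieces of a gadget, and in each of them a path between two distinct terminals. Then one of the colors $1,\dots,7$ appears exactly once on the union of these paths.*

*Proof.* Suppose not. Then each color appears zero or two times, so the number of colored vertices is even. A chosen path in $Q_1$, $Q_2$ or $Q_3$ has exactly two colored vertices. A chosen path in $Q_0$ has an odd number, since $Q_0$ is bipartite with all terminals on one side.

Hence $Q_0$ is not chosen, and so the colors $1,\dots,5$ do not appear at all. Then $Q_1$ and $Q_3$ are not chosen, so the colors $6$ and $7$ do not appear. Thus $Q_2$ is not chosen either, a contradiction. ∎

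### 2.2 Small graphs with ratio 8/7

Fix $s\ge1$ and an even $a\ge a(s)$, and put $\sigma=4s$. We define connected graphs $H_i$, each with a distinguished clique of size $\sigma$, called its *root*. Let $H_0=K_\sigma$.

To build $H_{i+1}$, take three copies $H^1,H^2,H^3$ of $H_i$ and $s$ gadgets, all disjoint. For each of the $\sigma$ pieces and each $j\in\{1,2,3\}$, do the following.

- Add a new vertex, called a *socket*, adjacent to the whole root of $H^j$.
- Join this socket to the $j$-th terminal of the piece by a path with $a/2$ new internal vertices. These internal vertices form a *handle*.

The root of $H_{i+1}$ is the root of $H^1$. Clearly $|V(H_d)|=O(3^dsa)$.

**Lemma 4.** $\chi_{\rm lin}(H_d)\le 4s+d(7s+12a+4)$.

*Proof.* The case $d=0$ is clear. To color $H_{i+1}$, give the three copies of $H_i$ the same optimal linear coloring, and use the following new colors.

- Each gadget has seven colors of its own, placed as in Section 2.1.
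- Three further colors are shared by the triangles of all pieces. Each triangle gets all three.
- One further color is used on all sockets.
- Give the gadgets $g$ distinct labels $L_g\subseteq\{1,\dots,a\}$, and number the handles of each gadget $1,\dots,12$. Color handle $l$ of gadget $g$ bijectively with the pairs $(l,b)$, $b\in L_g$.

Suppose a path $P$ has no center. Let $U_g$ be the union of gadget $g$ and its handles. Assume that neither end of $P$ lies in $U_g$. Exactly three edges leave the union of a piece and its three handles. So $P$ either avoids this union or crosses it exactly once, using a path between two distinct terminals. By Lemma 3, $P$ avoids $U_g$. Therefore $P$ meets at most two of the sets $U_g$.

Suppose $P$ contains all of handle $l$ of gadget $g$. Choose $b\in L_g$ that is not in $L_{g'}$, where $U_{g'}$ is the other set met by $P$, if there is one. Then $(l,b)$ appears exactly once on $P$, a contradiction.

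So $P$ contains no whole handle. It does not lie inside a handle, since handles are colored injectively. Hence $P$ meets exactly one component of the graph obtained by deleting all handles, and meets it in a subpath $P'$. A center of $P'$ would be a center of $P$.

If $P'$ lies in a piece or is a single socket, it is colored injectively. Otherwise $P'$ lies in some $H^j$ together with its sockets, and it meets $H^j$. Since the root is a clique, skipping the sockets turns $P'$ into a path of $H^j$. A center of that path is a center of $P'$. Each case gives a contradiction. ∎

**Lemma 5.** $\operatorname{td}(H_d)\ge(2d+1)\sigma$.

*Proof.* For $X\subseteq V(H_i)$ with $|X|<\sigma$, let $C_i(X)$ be the component of $H_i-X$ containing the remaining vertices of the root. We prove by induction on $i$ that
$$\operatorname{td}(C_i(X))\ge(2i+1)\sigma-|X|.$$
This is clear for $i=0$.

Consider $H=H_{i+1}$. Given $Y\subseteq V(H)$, call the copy $H^j$ *alive* if $|Y\cap V(H^j)|<\sigma$. In that case its *core* is $C_i(Y\cap V(H^j))$. Cores only shrink as $Y$ grows.

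*Claim. If $H^j$ is alive and no component of $H-Y$ contains two cores, then $|Y\setminus V(H^j)|\ge2\sigma$.*

Let $\alpha$ be the number of alive copies. The other copies contain at least $(3-\alpha)\sigma$ vertices of $Y$. Consider a piece together with its three handles and sockets. This subgraph is connected, and deleting any one vertex from it leaves two sockets connected. Each socket of an alive copy is adjacent to the core of that copy. So each of these $\sigma$ disjoint subgraphs contains at least $\alpha-1$ vertices of $Y$. The claim follows.

Now let $|X|<\sigma$, and put $X_0=X$ and $D_0=C_{i+1}(X)$. Some piece, with its handles and sockets, avoids $X$. Hence $D_0$ contains all three cores.

Suppose $D_n$ is a component of $H-X_n$ containing at least two cores. Choose $x\in V(D_n)$ with $\operatorname{td}(D_n-x)=\operatorname{td}(D_n)-1$, and put $X_{n+1}=X_n\cup\{x\}$. If a component of $H-X_{n+1}$ contains two cores, call it $D_{n+1}$ and continue. It lies in $D_n-x$, because any two pairs among the three copies intersect.

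Otherwise stop, and put $Y=X_{n+1}$. Some copy $H^j$ whose core lay in $D_n$ does not contain $x$. Its core $C$ is unchanged and lies in $D_n-x$. By induction and the claim,
$$
\begin{aligned}
\operatorname{td}(D_0)&\ge |Y|-|X|+\operatorname{td}(C)\\
&\ge |Y|-|X|+(2i+1)\sigma-|Y\cap V(H^j)|\\
&\ge(2i+3)\sigma-|X|.\qquad∎
\end{aligned}
$$

For large $p$, take $d=\lfloor\sqrt{\log p}\rfloor$ and $a=a(p)$. Let $s$ be the largest integer with $4s+d(7s+12a+4)\le p$. Then $s=(1-o(1))p/(7d)$. By Lemmas 4 and 5, the connected graph $J_p=H_d$ satisfies
$$\chi_{\rm lin}(J_p)\le p,\qquad \operatorname{td}(J_p)\ge\left(\tfrac87-o(1)\right)p,\qquad |V(J_p)|\le p^{1+o(1)}.\tag{2}$$

### 2.3 The recursion

**Lemma 6.** *Let $J$ and $F$ be connected graphs with linear chromatic number at most $p$. Then some graph $G$ satisfies*
$$\chi_{\rm lin}(G)\le p+a(|V(J)|),\qquad \operatorname{td}(G)\ge\operatorname{td}(J)+\operatorname{td}(F)-1.$$

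*Proof.* Put $a=a(|V(J)|)$, and give the vertices $v$ of $J$ distinct labels $L_v$. For each $v$, add a copy $F_v$ of $F$. Join $v$ to one vertex of $F_v$ by a path with $a/2$ internal vertices, which again form a *handle*. Color $J$ and all the $F_v$ linearly with the same $p$ colors. Using $a$ new colors, color the handle at $v$ bijectively with $L_v$.

A path that meets the handle at $v$ has an end in that handle or in $F_v$. So it meets at most two handles. If it contains a whole handle, it has a center, because no label contains another. Otherwise it lies inside a handle, or it meets exactly one of the graphs $J$, $F_v$, in a subpath. In both cases it has a center.

For nonempty $U\subseteq V(J)$, let $G_U$ consist of $J[U]$ with its attached handles and copies of $F$. We show by induction on $|U|$ that $\operatorname{td}(G_U)\ge\operatorname{td}(J[U])+\operatorname{td}(F)-1$. This is clear if $|U|=1$. We may assume that $J[U]$, and hence $G_U$, is connected. Deleting any vertex from $G_U$ leaves a graph containing $G_{U\setminus\{v\}}$ for some $v\in U$. Since $\operatorname{td}(J[U]-v)\ge\operatorname{td}(J[U])-1$, the induction step follows. ∎

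*Proof of Theorem 1.* Fix a small $\varepsilon>0$, let $k$ be large, and put $\Delta=\lceil(1+\varepsilon)\log k\rceil$. The maximum defining $f(p)$ is attained by a connected graph. So Lemma 6 and (2) give
$$f(p+\Delta)\ge f(p)+\left(\tfrac87-\varepsilon\right)p\qquad\text{for }\varepsilon k\le p\le k .$$
Sum this over those $p\in\{k-\Delta,k-2\Delta,\dots\}$ that are at least $\varepsilon k$. We obtain
$$f(k)\ge\left(\tfrac87-\varepsilon\right)(1-\varepsilon^2-o(1))\,\frac{k^2}{2(1+\varepsilon)\log k}.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 3. The matroid of a haven

We turn to Theorem 2. Write $V=V(G)$. Let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$.

A *haven of order $\theta$* assigns to each $Y\subseteq V$ with $|Y|<\theta$ the vertex set $\beta(Y)$ of a component of $G-Y$, so that $\beta(Y')\subseteq\beta(Y)$ whenever $Y\subseteq Y'$. Seymour and Thomas [11] proved that $G$ has a haven of order $\theta$ if and only if $\operatorname{tw}(G)\ge\theta-1$.

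**Standing assumption.** From now on, $h$ is a positive integer and $\beta$ is a haven of order $\theta\ge2h+1$ in $G$.

Say that $Y$ *covers* $X$ if $|Y|<\theta$ and $X\cap\beta(Y)=\emptyset$. Define
$$r(X)=\min\bigl(\{h\}\cup\{|Y|:Y\text{ covers }X\}\bigr).$$

**Lemma 7.** *The function $r$ is the rank function of a matroid on $V$.*

*Proof.* Clearly $r$ is monotone and $0\le r(X)\le|X|$. It remains to show
$$r(X_1\cup X_2)+r(X_1\cap X_2)\le r(X_1)+r(X_2).$$
This is immediate if some $r(X_i)=h$. Otherwise let $Y_i$ be a cover of $X_i$ of size $r(X_i)$, and put $B_i=\beta(Y_i)$. Let $Y^+=N(B_1\cap B_2)$ and $Y^-=N(B_1\cup B_2)$. Both sets lie in $Y_1\cup Y_2$, and their intersection lies in $Y_1\cap Y_2$. Hence $|Y^+|+|Y^-|\le|Y_1|+|Y_2|$.

The connected sets $\beta(Y^+)$ and $\beta(Y^-)$ contain $\beta(Y_1\cup Y_2)$, which lies in $B_1\cap B_2$. Therefore $\beta(Y^+)\subseteq B_1\cap B_2$ and $\beta(Y^-)\subseteq B_1\cup B_2$. So $Y^+$ covers $X_1\cup X_2$, and $Y^-$ covers $X_1\cap X_2$. ∎

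The words *independent*, *basis* and *flat*, and the closure operator $\operatorname{cl}$, will always refer to this matroid. By definition:
$$\text{if $I$ is independent and }|Y|<|I|,\text{ then }\beta(Y)\cap I\ne\emptyset.\tag{3}$$
For a flat $F$, let $\partial F$ be the set of vertices of $F$ with a neighbor outside $F$.

**Lemma 8.** *If $F$ is a flat with $r(F)<h$, then $\partial F$ is a basis of $F$ and $\beta(\partial F)=V\setminus F$.*

*Proof.* Let $Z$ be a cover of $F$ of size $r(F)$. The set $V\setminus\beta(Z)$ contains $F$ and has rank at most $|Z|$, so it equals $F$. Thus $\partial F=N(\beta(Z))\subseteq Z$ and $\beta(\partial F)=\beta(Z)$. By minimality of $Z$, we get $\partial F=Z$.

Suppose that $Y$ covers $Z$ and $|Y|<|Z|$. The connected set $\beta(Y)$ avoids $Z$ and contains $\beta(Y\cup Z)\subseteq\beta(Z)$. So $\beta(Y)\subseteq\beta(Z)$, and $Y$ covers $F$, a contradiction. Hence $Z$ is independent. ∎

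**Lemma 9.** *Let $I$ be independent with $|I|<h$, and let $F=\operatorname{cl}(I)$. There are $|I|$ disjoint, possibly trivial, paths in $G[F]$ whose first vertices form $I$ and whose last vertices form $\partial F$. If $F_0\subseteq F$ is a flat with $\partial F_0\subseteq I$, then only first vertices of these paths can lie in $F_0$.*

*Proof.* Both $I$ and $\partial F$ are independent sets of size $|I|$. By (3), no smaller set separates them. Menger's theorem gives $|I|$ disjoint paths between them. Each path meets $I$ only in its first vertex and $\partial F$ only in its last vertex, so it stays in $F$.

Suppose a vertex $x\in F_0$ lies on one of the paths and is not its first vertex. From $x$ onward the path avoids $\partial F_0$, so it stays in $F_0\setminus\partial F_0$. But its last vertex has a neighbor outside $F\supseteq F_0$, a contradiction. ∎

## 4. A rotation lemma

Let $Z$ be independent with $|Z|<h$, and put $K=\beta(Z)$. A *link* is a path of $G$ with two distinct ends in $Z$ and all internal vertices in $K$. A *linkage* is a set of vertex-disjoint links.

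Let $\rho$ be a new vertex. We use auxiliary *virtual edges* on $Z\cup\{\rho\}$, and further auxiliary edges to $\rho$. These are distinct from the edges of $G$. Unions are written with $+$ and are multigraphs, so two parallel edges form a cycle.

**Lemma 10.** *Let $M$ be a set of virtual edges, and let $\mathcal P$ be a linkage with set of ends $A$. Let $a\in Z\setminus A$. Let $B\subseteq Z\setminus(A\cup\{a\})$ be a set of more than $|A|$ vertices, none incident with $M$.*

*If $M+\mathcal P+a\rho$ is a forest, then there are $b\in B$ and a linkage $\mathcal P'$ with set of ends $A\cup\{a,b\}$ such that $M+\mathcal P'+b\rho$ is a forest.*

*Proof.* A *position* is a pair $(\mathcal Q,T)$ with the following properties.

- $\mathcal Q$ is a linkage, and $T$ is a possibly trivial path disjoint from it.
- The first vertex of $T$ lies in $Z$, and its other vertices lie in $K$.
- The ends of $\mathcal Q$ and the first vertex of $T$ together form $A\cup\{a\}$.
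- $M+\mathcal Q+T+v\rho$ is a forest, where $v$ is the last vertex of $T$. We call $v$ the *tip*.

We start from the position $(\mathcal P,a)$ and allow three moves.

*Extension.* Append to $T$ a neighbor of $v$ in $K$ that is not on $\mathcal Q$ or $T$.

*Retraction.* If $T$ is nontrivial, delete its tip.

These two moves clearly give positions.

*Rotation.* Let $y$ be a neighbor of $v$ that is an internal vertex of a link $Q\in\mathcal Q$. Let $y_1,y_2$ be the neighbors of $y$ on $Q$. Delete $y$ and the edge $v\rho$ from the forest, and write $[x]$ for the component containing $x$. By acyclicity,
$$[y_1]\ne[y_2],\qquad [v]\ne[\rho],\qquad \{[y_1],[y_2]\}\ne\{[v],[\rho]\}.$$
So at least three of these four components are distinct, and we can number $y_1,y_2$ so that $[y_1]\ne[v]$ and $[y_2]\ne[\rho]$. Adding the path $vyy_1$ and the edge $y_2\rho$ then creates no cycle. Thus, adding $vy$ to $T+Q$ and deleting $yy_2$ gives a position with tip $y_2$. Its new path $T$ is the component of $Q-y$ containing $y_2$.

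Let $R$ be the set of tips of reachable positions. Then $a\in R\subseteq K\cup A\cup\{a\}$. If a tip has a neighbor $b\in B$, appending $b$ to $T$ gives the required linkage. So assume that no vertex of $R$ has a neighbor in $B$.

For each $P\in\mathcal P$ not contained in $R$, let $P^*$ be the subpath of $P$ between its first and last vertices outside $R$. Let $Y$ be the set of ends of all the paths $P^*$. Then
$$|Y|\le|A|,\qquad Y\cap R=\emptyset,\qquad A\cup\{a\}\subseteq R\cup Y.$$
Every reachable position $(\mathcal Q,T)$ has three properties.

1. *All vertices of $T$ lie in $R$.* This follows by retracting.
2. *Each $P^*$ is a subpath of a link of $\mathcal Q$.* This holds initially, and only rotations change $\mathcal Q$. A rotation removes an end segment from one link, and this segment lies in $R$ by property 1. If the segment met $P^*$, it would contain an end of $P^*$, which is not in $R$.
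3. *Each vertex of $\mathcal Q$ outside $R$ lies on some $P^*$.* Indeed, $a$ and all vertices ever added by extensions lie in $R$, so such a vertex belongs to a link of $\mathcal P$.

By property 2, no vertex of any $P^*$ is ever a tip.

Suppose that $v\in R$ has a neighbor $y\in K\setminus R$. Take a reachable position with tip $v$. The vertex $y$ is not on $T$, and extension to $y$ is impossible. So $y$ is on $\mathcal Q$, and hence on some $P^*$. If $y$ were an internal vertex of $P^*$, rotation would make one of its neighbors on $P^*$ a tip. Hence $y\in Y$. We have shown:
$$\text{every neighbor of a vertex of $R$ in }(K\cup B)\setminus Y\text{ lies in }R.\tag{4}$$

Let $C=\beta(Z\cup Y)$, a connected subset of $K\setminus Y$. By (4), either $C\subseteq R$ or $C\cap R=\emptyset$.

Suppose $C\subseteq R$. Put $Y_1=Y\cup(Z\setminus B)$. Since $|Y|\le|A|<|B|$, we have $|Y_1|<|Z|$. The set $\beta(Y_1)$ contains $C$, and it meets $Z$ by (3). Take a path in $\beta(Y_1)$ from $C$ to $Z$, stopped at its first vertex in $Z$. It runs through $K\setminus Y$ and ends in $B\setminus Y$. By (4) it stays in $R$. This contradicts $B\cap R=\emptyset$.

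Suppose $C\cap R=\emptyset$. Put $Y_2=Y\cup(Z\setminus(A\cup\{a\}))$, so that $|Y_2|<|Z|$. In the same way, $\beta(Y_2)$ contains a path that starts in $C$, runs through $K\setminus Y$, and ends in $(A\cup\{a\})\setminus Y\subseteq R$. Applying (4) backwards along this path shows that it starts in $R$. This is again a contradiction. ∎

## 5. A path through prescribed edges

For a matching $X$, let $V(X)$ be the set of ends of its edges.

**Proposition 11.** *Let $X$ be a matching of $m\ge1$ edges of $G$ such that $V(X)$ is independent in the matroid. If $h>2m+18m\lceil\log m\rceil$, then some path of $G$ contains every edge of $X$.*

*Proof.* We first set aside connected subgraphs inside a flat. We then use them to join the edges of $X$ into one path.

**Step 1: ears and reservoirs.** A *frame* consists of a flat $F$ of rank less than $h$ and pairwise disjoint subgraphs of $G[F]$ that together contain $\partial F$. The subgraphs are of two kinds.

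- For each $e\in X$ there is an *ear*: a path that contains $e$ and meets $\partial F$ exactly in its two ends.
- The other subgraphs are connected and are called *reservoirs*. The *ports* of a reservoir are its vertices in $\partial F$.

Applying Lemma 9 to $V(X)$ gives a frame of rank $2m$ without reservoirs.

A frame of rank less than $h-1$ can be enlarged as follows. Either take any $v\notin F$ as a new one-vertex reservoir, or add to an existing reservoir a neighbor $v\notin F$ of one of its ports, together with the joining edge. The set $I=\partial F\cup\{v\}$ is independent, and $F'=\operatorname{cl}(I)$ contains $F$. Prolong the ears and reservoirs along the paths from $I$ to $\partial F'$ given by Lemma 9. They remain disjoint, by the last assertion of that lemma with $F_0=F$. The result is a frame with flat $F'$. The chosen reservoir has gained one port, and the other reservoirs keep their numbers of ports.

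We can therefore create reservoirs with any prescribed positive numbers of ports, provided the total rank stays below $h$. For each power of two $s$ with $1\le s<m$, create $3s$ reservoirs *of type $s$*, each with $\lceil4m/s\rceil+1$ ports. Each type needs at most $3s(4m/s+2)\le18m$ ports, and there are $\lceil\log m\rceil$ types. So the hypothesis on $h$ suffices.

Fix the resulting frame and put $Z=\partial F$. By Lemma 8, $Z$ is independent and $K=\beta(Z)=V\setminus F$. Thus Section 4 applies, and links have no internal vertices in $F$.

**Step 2: states.** A *state* is a pair $(M,\mathcal P)$ with the following properties.

- $M$ is a matching of virtual edges. It has one edge joining the ends of each ear. It also has at most one edge for each reservoir, joining two of its ports. A reservoir with such an edge is *spent*.
- $\mathcal P$ is a linkage whose ends lie in $V(M)$.
- $M+\mathcal P$ is a forest.

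Ignoring isolated vertices, $M+\mathcal P$ consists of $t=|M|-|\mathcal P|$ disjoint paths. We start with no spent reservoirs and $\mathcal P=\emptyset$, so that $t=m$.

Given $t\ge2$, let $s$ be the power of two with $s<t\le2s$. Step 3 produces a new state in which exactly one more reservoir is spent, this reservoir has type $s$, and the number of links has grown by two. Thus $t$ drops by one. Inductively, at the start of this step $|\mathcal P|=2(m-t)$, and fewer than $s$ reservoirs of type $s$ are spent.

**Step 3: reducing $t$.** For $j=0,1,\dots,s$ we construct ports $p_1,\dots,p_j$ in distinct unspent reservoirs of type $s$, and a linkage $\mathcal P_j$, such that:

- $|\mathcal P_j|=|\mathcal P|+j$;
- the ends of $\mathcal P_j$ are $p_1,\dots,p_j$ and some vertices of $V(M)$;
- $M_j+\mathcal P_j$ is a forest, where $M_j=M+p_1\rho+\dots+p_j\rho$.

Start with $\mathcal P_0=\mathcal P$. At any stage $j\le s$, the graph $M+\mathcal P_j$ consists of $t$ paths. Since $j<t$, one of them contains none of $p_1,\dots,p_j$. Let $a$ be an end of that path. Then $a$ lies in $V(M)$, it is not an end of a link, and $M_j+\mathcal P_j+a\rho$ is a forest. The number of ends of $\mathcal P_j$ is $4(m-t)+2j<4m$.

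If $j<s$, let $B$ be the set of ports of the unspent reservoirs of type $s$ that contain none of $p_1,\dots,p_j$. There are at least $s$ such reservoirs, so $|B|\ge4m$. Lemma 10, applied to $M_j,\mathcal P_j,a,B$, gives $p_{j+1}$ and $\mathcal P_{j+1}$.

If $j=s$, take the reservoirs containing $p_1,\dots,p_s$, and let $B$ be the set of their other ports. Again $|B|\ge4m$. Lemma 10 gives $b\in B$ and a linkage $\mathcal P'$ of size $|\mathcal P|+s+1$ such that $M_s+\mathcal P'+b\rho$ is a forest. We may assume that $b$ and $p_1$ lie in the same reservoir.

Delete $\rho$ and add the virtual edge $p_1b$. This creates no cycle, since the new edge replaces the path $p_1\rho b$. Then delete the links ending at $p_2,\dots,p_s$. These are $s-1$ distinct links, because no link joined two neighbors of $\rho$. What remains is a state with matching $M+p_1b$ and $|\mathcal P|+2$ links, as promised.

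**Step 4: conclusion.** Eventually $t=1$, so $M+\mathcal P$ is a single path. Replace each virtual edge by its ear, or by a path between its ends inside its reservoir. These replacement paths lie in $F$, are pairwise disjoint, and have no internal vertices in $V(M)$. The result is a path of $G$ containing $X$. ∎

## 6. Proof of Theorem 2

It remains to find a matching to which Proposition 11 applies and which sees every color twice. We show that any colors obstructing this can be discarded cheaply. First we record the standard fact that a haven lives in one block.

**Lemma 12.** *Let $\gamma$ be a haven of order $\eta\ge3$ in a graph $H$. Then $H$ has a block $W$, with at least two vertices, that has a haven of order $\eta$. Moreover, $V(W)\subseteq\gamma(\emptyset)$, and $V(W)\setminus\{y\}\subseteq\gamma(\{y\})$ for every $y\in V(H)$.*

*Proof.* Let $C$ be the component with vertex set $\gamma(\emptyset)$. It has at least two vertices, since $\gamma(\{y\})\subseteq V(C)\setminus\{y\}$ is nonempty for every $y$. In the block–cutvertex tree of $C$, direct the edge between a cutvertex $y$ and a block $W$ towards $W$ if $V(W)\setminus\{y\}\subseteq\gamma(\{y\})$. Otherwise direct it towards $y$. Every cutvertex has an outgoing edge, so some block $W$ is a sink.

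The required inclusion holds for cutvertices $y\in V(W)$ by the choice of $W$. It is clear for the other vertices of $W$ and for $y\notin V(C)$. Now let $y$ lie in a component of $C-V(W)$. That component has a unique neighbor $x$ in $W$. The set $\gamma(\{x\})\cup\{x\}$ is connected, avoids $y$, and contains both $V(W)$ and $\gamma(\{x,y\})$. Hence it lies in $\gamma(\{y\})$.

Finally, let $Y\subseteq V(W)$ with $|Y|<\eta$. Suppose $\gamma(Y)$ avoids $W$. Then it is a component of $C-V(W)$ whose neighbor $x$ in $W$ belongs to $Y$. This contradicts $\gamma(Y)\subseteq\gamma(\{x\})$. So $\gamma(Y)$ meets $W$. Paths between vertices of a block stay in that block, so $\gamma(Y)\cap V(W)$ is the vertex set of a component of $W-Y$. These sets form the required haven. ∎

**Lemma 13.** *Let $I$ be independent with $2|I|+2\le h$, and let $S\subseteq V$. Suppose that no edge $uv$ with $u\in S$ satisfies $r(I\cup\{u,v\})=|I|+2$. Then some subgraph of $G-S$ has a haven of order $\theta-3|I|$.*

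*Proof.* Let $F=\operatorname{cl}(I)$ and $Z=\partial F$. For each $z\in Z$, choose a neighbor $z'\notin F$. Put
$$F_1=\operatorname{cl}\bigl(Z\cup\{z':z\in Z\}\bigr),\qquad D=Z\cup\partial F_1 .$$
Then $F\subseteq F_1$ and $r(F_1)\le2|I|<h$. Hence $|D|\le3|I|$ by Lemma 8.

The map $Y\mapsto\beta(D\cup Y)$ is a haven of order $\theta-3|I|\ge3$ in $G-D$. Let $W$ be the block given by Lemma 12. It suffices to show that $W$ avoids $S$. We have
$$V(W)\subseteq\beta(D)\subseteq V\setminus F_1,\qquad V(W)\setminus\{y\}\subseteq\beta(D\cup\{y\})\quad\text{for all }y\in V.\tag{5}$$

Suppose $u\in S\cap V(W)$, and let $v$ be a neighbor of $u$ in $W$. Since $u\notin F$, the hypothesis shows that $F'=\operatorname{cl}(I\cup\{u,v\})$ has rank exactly $|I|+1$.

If $F'$ contained some $z'$, then $F'=\operatorname{cl}(F\cup\{z'\})\subseteq F_1$, contradicting $u\notin F_1$. So every $z\in Z$ has a neighbor outside $F'$, that is, $Z\subseteq\partial F'$. By Lemma 8, $\partial F'=Z\cup\{y\}$ for some vertex $y$, and $\beta(Z\cup\{y\})=V\setminus F'$ contains neither $u$ nor $v$. But by (5), its subset $\beta(D\cup\{y\})$ contains at least one of them. This is a contradiction. ∎

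*Proof of Theorem 2.* Put $\lambda=\lceil\log2k\rceil$ and $h=41\lambda k$. We prove the following statement by induction on $c\in\{0,\dots,k\}$:

> No graph with a linear coloring using exactly $c$ colors has a haven of order $2h+1+36\lambda c$.

By [11], this gives $\operatorname{tw}(G)<2h+36\lambda k=118\lambda k$ whenever $\chi_{\rm lin}(G)\le k$. The treedepth bound then follows from (1).

The statement is trivial for $c=0$. Suppose $G$ is a counterexample for some $c\ge1$, and consider the matroid of its haven.

A *selection* is a matching $X$ with $V(X)$ independent, in which each edge is assigned the color of one of its ends. Let $n_\alpha$ be the number of edges assigned color $\alpha$. Choose a selection that lexicographically maximizes the sequence
$$\Bigl(\ \sum_\alpha\min(n_\alpha,1),\ \ \sum_\alpha\min(n_\alpha,2),\ \ \sum_\alpha\min(n_\alpha,3),\ \dots\Bigr).\tag{6}$$

Suppose first that $n_\alpha\ge2$ for all $c$ colors. Keep two edges assigned to each color. This gives $m=2c\le2k$ edges, and
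$$2m+18m\lceil\log m\rceil\le40\lambda k<h.$$
By Proposition 11, one path contains them all. Every color of $G$ appears at least twice on this path, which contradicts linearity.

So the sets $\Gamma_j=\{\alpha:n_\alpha\le j\}$ are nonempty for $j\ge1$. Since $2^\lambda>k$, there is $j\in\{1,3,\dots,2\lambda-1\}$ with $|\Gamma_{j+2}|\le2|\Gamma_j|$. Let $X_0$ consist of the edges of $X$ assigned colors in $\Gamma_{j+2}$, and put $I=V(X_0)$. Then
$$|I|\le2(j+2)|\Gamma_{j+2}|\le12\lambda|\Gamma_j| .$$
In particular, $2|I|+2\le h$. Let $S$ be the set of all vertices whose color lies in $\Gamma_j$.

We claim that no edge $uv$ with $u\in S$ satisfies $r(I\cup\{u,v\})=|I|+2$. Suppose $uv$ is such an edge. Extend the independent set $I\cup\{u,v\}$ to a basis $I'$ of $V(X)\cup\{u,v\}$. Since $|I'|\ge|V(X)|$, the set $I'\setminus\{u,v\}$ omits at most two vertices of $V(X)$. It omits no vertex of $I$. Delete from $X$ the at most two edges incident with omitted vertices. Add $uv$ and assign it the color of $u$.

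The result is a selection. A color that lost edges lies outside $\Gamma_{j+2}$, so it still has at least $j+1$ edges. The color of $u$ had at most $j$ edges and gains one. Hence none of the first $j+1$ entries of (6) decreases, and entry $j+1$ increases. This contradicts the choice of $X$ and proves the claim.

By Lemma 13, some subgraph of $G-S$ has a haven of order
$$2h+1+36\lambda c-3|I|\ \ge\ 2h+1+36\lambda\,(c-|\Gamma_j|).$$
This subgraph is linearly colored with at most $c-|\Gamma_j|<c$ colors. A haven restricts to a haven of any smaller order, so this contradicts the induction hypothesis. ∎
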